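\documentclass{article}
\usepackage{amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{VACUUM RESPONSE TO ANISOTROPIC STRETCHING: PREVENTION OF THE
MIXMASTER SINGULARITY}

\bigskip

A cosmological term that responds to stretching is known to stop the collapse
of an exactly isotropic closed universe of dust. We prove that, with the same
coefficients, it stops the collapse of almost every Bianchi IX universe,
however large the anisotropy. The solutions are geodesically complete and tend
to isotropic accelerated expansion. For linear equations of state from dust to
radiation, we find the necessary and sufficient condition on the coefficients
for this to hold for all initial data. Strongly anisotropic collapse passes
through a finite period of negative matter density, and no choice of the
cosmological term can stop it otherwise.

\bigskip

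\bigskip

Anisotropy is a basic obstacle to replacing the cosmological singularity by a
bounce. During contraction the shear typically grows faster than the isotropic
curvature, and a closed universe enters the oscillatory Mixmaster regime
[1-3]. Novikov [4] proposed a cosmological term $\Lambda$ which depends on the
stretching of the medium and contains no dimensional constant. He obtained
accelerated expansion in the flat model and a minimal radius in the closed
model with dust. Chefranov and Novikov [5] studied a Lagrangian case of this
theory and included pressure. The cosmological solutions in both papers are
isotropic.

For other laws of interaction between vacuum and matter, isotropic bounces
were found by Bruni, Maier and Wands [6]. Recently Bruni, Maier and Waters [7]
obtained bounces for part of the initial data in the spatially flat Bianchi I
model. Both papers leave open the Bianchi IX (Mixmaster) model, where the
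spatial curvature is itself anisotropic. Bianchi IX bounces have been studied
numerically with constant $\Lambda$ [8] and with a nonlinear fluid [9]. In
effective loop quantum cosmology, Saini and Singh [10] excluded strong
singularities of this model by means of corrections at the Planck scale,
leaving the possibility of weak curvature divergences.

In this Letter we solve the Bianchi IX problem for the stretching law of
Ref.~4, without any assumption of small anisotropy. Monotone functions and
self-similar solutions are standard tools for homogeneous models [11]. The new
element here is a corrected expansion rate, which can change sign only once,
however many Mixmaster oscillations take place.

With $8\pi G=c=1$ and signature $(-+++)$, the equations of Ref.~4, without a
constant part of $\Lambda$, are
\begin{equation}
R_{ik}-\tfrac12Rg_{ik}+\Lambda g_{ik}=(\varepsilon+p)u_iu_k+pg_{ik},\qquad
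\Lambda=\beta u^k\partial_k\sigma+\gamma\sigma^2. \tag{1}
\end{equation}
Here $\sigma=u^i_{;i}$ is the stretching and $\beta,\gamma$ are dimensionless
constants. We take $p=w\varepsilon$ with constant $w$, and a fluid at rest in
the metric
\begin{equation}
-d\tau^2+\sum_{i=1}^3a_i^2(\tau)(\omega^i)^2, \tag{2}
\end{equation}
where $\omega^i$ are orthonormal invariant forms on the unit 3-sphere. For a
fluid at rest the diagonal form is no restriction [11,12]. Let a prime denote
$d/d\tau$ and let $(i,j,k)$ be a permutation of $(1,2,3)$. Put
\begin{equation}
a^3=a_1a_2a_3,\quad H=\frac{a'}{a},\quad v_i=\frac{a_i'}{a_i}-H,\quad
\Sigma^2=\frac12\sum v_i^2,\quad n_i=\frac{2a_i}{a_ja_k}. \tag{3}
\end{equation}
Then $\sigma=3H$ and $\sum v_i=0$. The spatial scalar curvature is $-2U$, and
the trace-free spatial Ricci tensor has eigenvalues $S_i$, where
\begin{equation}
4U=\sum n_i^2-2\sum_{i<j}n_in_j,\qquad
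3S_i=n_i(2n_i-n_j-n_k)-(n_j-n_k)^2. \tag{4}
\end{equation}
The standard reduction [11] turns (1) into
\begin{equation}
3H^2-\Sigma^2-U=\varepsilon+\Lambda,\qquad
2H'+3H^2+\Sigma^2-\tfrac13U=\Lambda-p, \tag{5}
\end{equation}
\begin{equation}
n_i'=(2v_i-H)n_i,\qquad v_i'=-3Hv_i-S_i. \tag{6}
\end{equation}
Substituting $\Lambda=3\beta H'+9\gamma H^2$ and eliminating $\varepsilon$, we
find
\begin{equation}
H'=-\theta H^2+A\Sigma^2-\tfrac83\kappa U, \tag{7}
\end{equation}
\begin{equation}
\nu=3\beta(1+w)-2,\quad \theta=\frac{3(1+w)(3\gamma-1)}{\nu},\quad
A=\frac{1-w}{\nu},\quad \kappa=\frac{1+3w}{8\nu}. \tag{8}
\end{equation}
The system (6), (7) is closed. The initial values $a_i>0$ and $a_i'$ are
arbitrary, and (5) then determines $\varepsilon$. We assume throughout that
\begin{equation}
0\le w\le\tfrac13,\qquad \nu>0,\qquad 0<\theta<1, \tag{9}
\end{equation}
and we write $m=\sqrt{\nu(1-\theta)}$. For dust, $\theta$ is the parameter of
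Ref.~4 and $m^2=1+3\beta-9\gamma$ is the quantity called $1/\mu$ there. Thus,
for $w=0$, (9) consists exactly of Novikov's conditions $0<\theta<1$, $\mu>0$.

We call a solution \emph{future regular} if it exists for all large $\tau$,
its timelike and null geodesics are future complete, and, as $\tau\to\infty$,
\begin{equation}
\frac{a_i}{\tau^{1/\theta}}\to C_i>0,\quad \tau H\to\frac1\theta,\quad
\frac{\Sigma}{H}+\frac{\sum n_i^2}{H^2}=O(\tau^{2-2/\theta}),\quad
\frac{\varepsilon}{H^2}\to\frac{2\theta}{1+w}. \tag{10}
\end{equation}
The constants $C_i$ may differ, but shear and spatial curvature become
negligible, as in Wald's theorem for constant $\Lambda$ [13]. By (7),
$a''/(aH^2)\to1-\theta>0$. A solution is \emph{regular} if both it and its
time reverse are future regular. Such a universe contracts from infinite size,
reaches a positive minimal volume and finally expands with acceleration. Its
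curvature invariants are polynomials in $H,v_i,n_i$, so they are bounded for
all time. A solution is \emph{axisymmetric} if two of the $a_i$ coincide
identically.

\medskip

\textbf{Theorem.} \emph{Assume (9).}

\emph{(i) For dust, the initial data of regular solutions form an open dense
set whose complement has Lebesgue measure zero.}

\emph{(ii) All non-axisymmetric solutions are regular if and only if}
\begin{equation}
\nu>\frac{1+3w}{8}-m. \tag{11}
\end{equation}

\emph{(iii) All solutions are regular if and only if}
\begin{equation}
\frac{1+3w}{8}-m<\nu<2(1+3w)+4m. \tag{12}
\end{equation}

\emph{When (11) or (12) fails, the corresponding class contains a geodesically
incomplete solution.}

\medskip

For example, if $17/24\le\beta\le4/3$ and $1/3<\gamma<(1+3\beta)/9$, then (9)
and (12) hold for every $w$ from $0$ to $1/3$.

The system is invariant under time reversal, so it is enough to study the
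future. Let $[\tau_0,T)$, $T\le\infty$, be the maximal interval of existence.
Below, $C$ and $\delta$ are positive constants, which can change from line to
line and depend on the solution, but not on $\tau$.

\medskip

\textbf{We first need a measure of the rate of evolution.} Put $n=\sum n_i$,
$q_i=n_i/n$ and $P=n_1n_2n_3/n$. Expanding (4) gives two identities:
\begin{equation}
\sum q_iS_i=\tfrac83U+6P,\qquad
n(4U+9P)=\sum_in_i(n_i-n_j)(n_i-n_k)\ge0. \tag{13}
\end{equation}
The last step is Schur's inequality. Since $n_1n_2n_3=8/a^3$, we have
$an\ge6$, $P\le4/(3a^2)$ and $U\ge-3/a^2$. Define
\begin{equation}
E=\Sigma^2+U,\qquad D^2=H^2+E+3P. \tag{14}
\end{equation}
By (13), $D^2$ is bounded above and below by positive multiples of
$H^2+\Sigma^2+|U|+P$. With $f=\sum q_iv_i$, equations (6) give
$U'=-2HU+\sum v_iS_i$ and
\begin{equation}
E'=-2HE-4H\Sigma^2,\qquad (an)'=2f\,an,\qquad P'=-2(H+f)P. \tag{15}
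\end{equation}
In particular, $|D'|\le CD^2$. Every solution satisfies
\begin{equation}
\int_{\tau_0}^TD\,d\tau=\infty. \tag{16}
\end{equation}
Indeed, otherwise all $\ln a_i$ are bounded. Then $P\ge\delta$, which forces
$T<\infty$. The $v_i$ are bounded because $(a^3v_i)'=-a^3S_i$. Now
$|H'|\le\theta H^2+C$ with $|H|$ integrable, so $H$ is bounded by Gronwall's
inequality. The solution then continues beyond $T$, a contradiction.

\medskip

\textbf{The main step is to cancel the curvature term in (7).} Let
$V=\sum q_i(v_i-f)^2$. From $q_i'=2(v_i-f)q_i$, (6) and (13),
\begin{equation}
f'=-3Hf+2V-\tfrac83U-6P. \tag{17}
\end{equation}
Because $\sum v_i=0$, we have $V+f^2\le\max v_i^2\le\frac43\Sigma^2$. Also
$V\le\frac14(\max v_i-\min v_i)^2\le\Sigma^2$. The condition $w\le1/3$ means
$2\kappa\le3A/4$. Therefore
\begin{equation}
A\Sigma^2-2\kappa V\ge\tfrac34Af^2,\qquad
A\Sigma^2-2\kappa V\ge\tfrac14A\Sigma^2. \tag{18}
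\end{equation}

The corrected expansion rate is $X=H-\chi f$, with a constant $\chi$ slightly
larger than $\kappa$. For any $\ell$ and $s$, equations (7) and (17) give
\begin{align}
X'+(\ell H-2sf)X={}&(\ell-\theta)H^2+[(3-\ell)\chi-2s]Hf+2s\chi f^2
+A\Sigma^2-2\chi V \notag\\
&+\tfrac83(\chi-\kappa)(U+3P)+(8\kappa-2\chi)P. \tag{19}
\end{align}
Call the pair $(\ell,s)$ admissible if the quadratic form
\begin{equation}
(\ell-\theta)H^2+[(3-\ell)\kappa-2s]Hf+(2s\kappa+\tfrac34A)f^2 \tag{20}
\end{equation}
is positive definite. For such a pair, average the two inequalities (18),
giving a small weight to the second. This shows that at $\chi=\kappa$ the
first line on the right of (19) is at least $\delta(H^2+\Sigma^2)$. The bound
survives a small increase of $\chi$, after which the second line controls
$U+3P$. Hence, for any compact set of admissible pairs, one choice of $\chi$
and $\delta$, independent of the solution, gives
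\begin{equation}
X'+(\ell H-2sf)X\ge\delta D^2. \tag{21}
\end{equation}
For constant $\ell$ and $s$, (15) and (21) show that $Xa^\ell(an)^{-s}$ is
strictly increasing. We fix $\chi$ so that (21) holds for the following pairs.

(a) $s=\kappa$ and $1\le\ell\le3$. The mixed coefficient in (20) is
$(1-\ell)\kappa$. These pairs are admissible because
$(\ell-1)^2<8(\ell-\theta)$.

(b) $\ell=s=1$, if $\kappa>1$ and (11) holds. Since $2\kappa+3A/4=1/\nu$,
admissibility means $\kappa-1<m/\nu$, which is (11).

(c) $\ell=1+\alpha$ and $s=1-2\alpha$, with $\alpha=2\kappa/(\kappa+1)$, if
$\kappa>1$ and $w=0$. Here $1<\alpha<2$, $A=8\kappa$ and
$(2-\alpha)\kappa=\alpha$. The form (20) is
$(1+\alpha-\theta)H^2+(5\alpha-2)Hf+4\alpha f^2$. It is positive definite
because $0<5\alpha-2<4\alpha$.

In particular, $L=aX(an)^{-\kappa}$ has positive derivative on every solution.

\medskip

\textbf{If $X\ge0$ at one moment, the solution is future regular.} By the
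monotonicity of $L$, $X>0$ at all later times. Put $W=E+6/a^2$. Then
\begin{equation}
W\ge\Sigma^2+\max(|U|,3a^{-2}),\qquad W'=-2zHW,\qquad
z=1+\frac{2\Sigma^2}{W}\in[1,3]. \tag{22}
\end{equation}
Let $B=n^\kappa W^{(1-\kappa)/2}$ if $\kappa<1$, and $B=n(an)^{\kappa-1}$ if
$\kappa\ge1$. In both cases $B^2\ge\delta(|U|+a^{-2})$, and
$B'/B=2\kappa f-\ell H$ with a function $\ell(\tau)\in[1,3]$. The pairs (a)
and the bound $X\le CD$ give $[\ln(X/B)]'\ge\delta D$. By (16),
$X/B\to\infty$ as $\tau\to T$. Consequently
\begin{equation}
|U|+a^{-2}=o(H^2+\Sigma^2). \tag{23}
\end{equation}
Equations (7), (22) and (23) give, at late times,
\begin{equation}
\left(\frac{H}{\sqrt W}\right)'
=\frac{(z-\theta)H^2+AW+o(H^2+W)}{\sqrt W}\ge\delta D. \tag{24}
\end{equation}
Thus $H/\sqrt W\to+\infty$. So $H$ is eventually positive, and
$H'=-\theta H^2+O(W)$ is eventually negative. Then $D$ is bounded, and (16)
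gives $T=\infty$.

From $(1/H)'=\theta+O(W/H^2)$ we get $\tau H\to1/\theta$ and
$a=\tau^{1/\theta+o(1)}$. By (22), $W\le C/a^2$. As $\theta<1$, it follows that
$W/H^2=O(\tau^{-\delta})$, and hence $H=1/(\theta\tau)+O(\tau^{-1-\delta})$.
The $v_i=O(1/a)$ are integrable, which proves the first limit in (10). Now
$n_i=O(1/a)$, so $(a^3v_i)'=O(a)$ and $v_i=O(\tau^{1-2/\theta})$. The last
limit in (10) follows from the difference of equations (5),
\begin{equation}
\varepsilon+p=-2H'-2\Sigma^2-\tfrac23U. \tag{25}
\end{equation}

Finally, a causal geodesic with affine parameter $\lambda$ and tangent $K$
satisfies $d^2\tau/d\lambda^2=-\sum a_ia_i'[\omega^i(K)]^2$. Hence
$d\tau/d\lambda$ is bounded on compact intervals of $\tau$, and it does not
increase once all $a_i'$ are positive. Space is compact, so the geodesic is
future complete.

\medskip

\textbf{It remains to study the solutions with $X<0$ on all of $[\tau_0,T)$.}
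We call them exceptional. They are not future regular, since (10) implies
$X>0$ at late times. Their initial data form a closed set, by continuous
dependence. On an exceptional solution
\begin{equation}
D\le C|X|. \tag{26}
\end{equation}
Indeed, (21) and $|D'|\le CD^2$ give $(X/D)'\ge(\delta-C|X|/D)D$. If $|X|/D$
were ever below $\delta/(2C)$, then $X/D$ would increase at a rate of at least
$\delta D/2$, and by (16) it would reach zero.

Suppose that (11) holds. We show that an exceptional solution is axisymmetric.
Take $\ell=1$ and $s=\min(1,\kappa)$ in (21). Since $an\ge6$, the negative
function $aX(an)^{-s}$ has derivative at least $\delta D^2/n$. Therefore
\begin{equation}
\int Q\,d\eta<\infty,\qquad\text{where}\quad Q=D^2/n^2,\quad d\eta=n\,d\tau.
\tag{27}
\end{equation}
By (16), $\int\sqrt Q\,d\eta=\infty$, so the range of $\eta$ is infinite. Both
$Q$ and $dQ/d\eta$ are polynomials in $H/n$, $v_i/n$, $q_i$. Hence $dQ/d\eta$
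is bounded where $Q\le1$, and (27) implies $Q\to0$. In particular,
$q_1q_2q_3\to0$ and $U/n^2\to0$. These two functions vanish together only at
$(\frac12,\frac12,0)$ and its permutations. After relabeling the axes,
\begin{equation}
(q_1,q_2,q_3)\to(\tfrac12,\tfrac12,0),\qquad a_3/a\to0,\qquad
nn_3+(n_1-n_2)^2\le CD^2. \tag{28}
\end{equation}
The last bound follows from $P=q_1q_2nn_3$ and
$4U=(n_1-n_2)^2-n_3(2n_1+2n_2-n_3)$.

This is the regime of small oscillations, which is known to be transient in
general relativity [1]. We adapt that idea, using (27) to control the errors.
Put
\[
x=\ln(a_1/a_2),\qquad r=\sqrt{a_1a_2},\qquad N=4/a_3,\qquad d\zeta=N\,d\tau.
\]
Then $n_1-n_2=N\sinh x$, $n_1+n_2=N\cosh x$, $a^3N=4r^2$ and $N/n\to1$. By (4)
and (6), $(a^3x')'=-a^3(n_1-n_2)(n_1+n_2-n_3)$. For $u=rx$ this becomes
\begin{equation}
u_{\zeta\zeta}+(1+\psi)u=0,\qquad
1+\psi=\frac{\sinh x}{x}\left(\cosh x-\frac{n_3}{N}\right)
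-\frac{r_{\zeta\zeta}}{r}. \tag{29}
\end{equation}
By (28), $x^2$ and $n_3/N$ are $O(Q)$, and $S_3=O(D^2)$. Further,
$r'/r=H-v_3/2$ and $N'/N=-H-v_3$, while $H'$ and $v_3'$ are $O(D^2)$. So
$r_{\zeta\zeta}/r=O(Q)$ as well, and $\int|\psi|\,d\zeta<\infty$.

Assume that $u$ is not identically zero. The function $I=u^2+u_\zeta^2$ obeys
$|(\ln I)_\zeta|\le|\psi|$, so it has a finite positive limit. Integration of
$(uu_\zeta)_\zeta=I-(2+\psi)u^2$ then gives $\int u^2d\zeta=\infty$. On the
other hand, at late times
\begin{equation}
\frac{d(a^3v_3)}{d\zeta}
=\frac{a^3}{3N}\left[(n_1-n_2)^2+n_3(n_1+n_2-2n_3)\right]>\frac43u^2. \tag{30}
\end{equation}
So $v_3$ is eventually positive, contrary to $a_3/a\to0$. Hence
$a_1\equiv a_2$. This proves the sufficiency in (ii).

\medskip

\textbf{Axisymmetric solutions lead to the second threshold.} For
$a_1=a_2=r$, put $\varphi=v_1=-v_3/2$, $\rho=n_3/n_1$ and $J=n_1n_3=4/r^2$.
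Then $\Sigma^2=3\varphi^2$, $U=-J(1-\rho/4)$, $r'/r=H+\varphi$ and
\begin{equation}
H'=-\theta H^2+3A\varphi^2+\tfrac83\kappa J(1-\rho/4),\qquad
\varphi'=-3H\varphi-\tfrac13J(1-\rho). \tag{31}
\end{equation}
Where $\varphi>0$, let $h=H/\varphi$ and $y=J/(3\varphi^2)$, and let a dot
denote $\varphi^{-1}d/d\tau$. We get
\begin{align}
\dot h&=(3-\theta)h^2+3A+8\kappa y(1-\rho/4)+hy(1-\rho), \notag\\
\dot y&=y[4h-2+2y(1-\rho)],\qquad \dot\rho=-6\rho. \tag{32}
\end{align}

Suppose that (12) holds and that an exceptional solution exists. We have shown
that it is of this form, with $\rho\to0$. By (30), $a^3v_3$ increases at late
times, so $a_3/a\to0$ requires $\varphi>0$ at those times. Put
$\kappa_*=\min(\kappa,1/16)$ and $Y=r(H+8\kappa_*\varphi)$. For $\rho\le1$ the
terms with $J$ give a nonnegative contribution to $Y'$, and (31) yields
\begin{equation}
Y'/r\ge(1-\theta)H^2+(1-16\kappa_*)H\varphi+(3A+8\kappa_*)\varphi^2. \tag{33}
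\end{equation}
This form is positive definite. For $\kappa\ge1/16$ its mixed term vanishes.
For $\kappa<1/16$ we use $3A+8\kappa=4/\nu$ and the right inequality in (12),
which reads $1-16\kappa<4m/\nu$.

By (26), $D^2\le C(H^2+\varphi^2)$. Also $rD\ge\delta$, because
$|U|\ge3/r^2$. Hence $Y'\ge\delta D$ and $Y\to+\infty$. It follows that
$rD\to\infty$, that is, $J=o(D^2)$. Since $f=(1-3q_3)\varphi$, the
inequalities $Y>0$ and $X<0$ give $-8\kappa_*<h<\chi$. Thus $D\le C\varphi$ and
$y\to0$. But then (32) gives $h'\ge\delta D$, and $h$ is unbounded by (16).
This contradiction proves the sufficiency in (iii).

\medskip

\textbf{Both thresholds are exact.} Let (11) fail, so that
$\kappa-1\ge m/\nu$. The equation
\begin{equation}
(1-\theta)h^2+2(\kappa-1)h+1/\nu=0 \tag{34}
\end{equation}
then has real negative roots. Their product exceeds $1$, because
$1/\nu>2\kappa>2$. Choose a root $h<-1$. By substitution, the ray
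\begin{equation}
n_2=n_3=0,\quad v_2=v_3=-\tfrac12v_1,\quad H=hv_1,\quad
n_1=\sqrt{-3(1+h)}\,v_1,\quad v_1>0 \tag{35}
\end{equation}
is invariant under (6), (7). It is an analogue of the Collins-Stewart solution
of Bianchi type II [11].

The ratios of all variables to $n_1$ obey an autonomous system in the time
$\int n_1d\tau$, and (35) is an equilibrium of that system. The linearized
equations for $n_2/n_1$ and $n_3/n_1$ involve no other variables, and both have
the negative rate $-3v_1/n_1$. So the stable subspace projects onto the plane
of these two ratios. By the stable manifold theorem, some orbits with
$0<n_2<n_3<n_1$ converge to the equilibrium. They are non-axisymmetric metrics
(2), with $a_i^2=4/(n_jn_k)$. Along them $n_1'\ge\delta n_1^2$ at late times.
Hence $T<\infty$ and $\sigma\to-\infty$, and the world lines of the fluid are
incomplete geodesics.

Now let the right inequality in (12) fail. Then
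\begin{equation}
(1-\theta)h^2+(1-16\kappa)h+4/\nu=0 \tag{36}
\end{equation}
has a root $h<0$. Together with $y=1-2h>0$ and $\rho=0$, it gives an
equilibrium of (32), of Kantowski-Sachs type. Since $\dot\rho=-6\rho$, its
stable manifold contains orbits with $\rho>0$, which are axisymmetric metrics
(2). Along them $\varphi^{-1}[\ln(a_3/\varphi)]'\to2h-1<0$. A null geodesic
directed along the third axis has future affine length proportional to
\[
\int a_3\,d\tau=\int\frac{a_3}{\varphi}\,\varphi\,d\tau<\infty.
\]
This completes the proof of (ii) and (iii).

\medskip

\textbf{For dust, exceptional solutions have measure zero in the whole range
(9).} If $\kappa\le1$, then (11) holds and the claim follows from (ii). Let
$\kappa>1$. We first show that an exceptional solution satisfies
\begin{equation}
D\le Cn,\qquad a^3nD\le C. \tag{37}
\end{equation}

The system (6), (7) is homogeneous and quadratic, so it induces a flow on the
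sphere $H^2+\Sigma^2+\sum n_i^2=1$. By (16), our solution covers an infinite
time of this flow. Let $O_\pm$ be the points $H=\pm1$. On the invariant set
$n_1=n_2=n_3=0$ we have
\[
(H/\Sigma)'=[(3-\theta)H^2+A\Sigma^2]/\Sigma,
\]
so every orbit there, except $O_-$, tends to $O_+$. The limit set of our
solution is closed and invariant. It does not contain $O_+$, near which $X>0$.
It does not contain $O_-$, which is a source with eigenvalues $3-\theta$ and
$1-\theta$. It is therefore disjoint from the set $n=0$, which proves the first
bound in (37).

Next use the pair (c). The function $Xa^\ell(an)^{-s}=(X/n)(a^3n^2)^\alpha$ is
negative and increasing, and hence bounded. With (26), $D\le Cn$ and
$\alpha>1$, we get $a^3n^2\le C(n/D)^{1/\alpha}\le Cn/D$. This is the second
bound.

We now remove the overall scale. Use the shape variables $b_i=\ln(a_i/a)$, with
$\sum b_i=0$, and the three-dimensional velocity $\xi=(aH,av_i)$, with
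$|\xi|^2=a^2(H^2+\Sigma^2)$. In the time $dt=d\tau/a$ they satisfy
\begin{gather}
\frac{db_i}{dt}=av_i,\qquad \frac{d(av_i)}{dt}=-2(aH)(av_i)-a^2S_i, \notag\\
\frac{d(aH)}{dt}=(1-\theta)(aH)^2+A(a\Sigma)^2-\tfrac83\kappa a^2U. \tag{38}
\end{gather}
Here $a^2S_i$, $a^2U$ and $F=an=2\sum e^{2b_i}$ depend only on $b$. The
divergence of this five-dimensional flow is $-2(1+\theta)aH$. Its Jacobian is
thus $(a_0/a)^{2+2\theta}$, where $a_0$ is the initial value of $a$.

For a positive integer $M$, let $\Psi_M=|\xi|^{-1-2\theta}F^{-2-2\theta}$ if
$0<|\xi|\le MF$, and $\Psi_M=0$ otherwise. Since $0<\theta<1$ and $F$ grows
exponentially with $|b|$,
\begin{equation}
\int\Psi_M\,d^3\xi\,d^2b=C_M\int F^{-4\theta}d^2b<\infty. \tag{39}
\end{equation}
The function $L$ depends only on $(b,\xi)$ and has positive derivative along
the flow. Each of its level sets is therefore a smooth hypersurface, which an
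orbit crosses transversally and at most once. On the region swept out by one
level set, write the integral (39) as an integral along orbits followed by an
integral over starting points. For almost every starting point we obtain
\begin{equation}
\int_{\tau_0}^T\Psi_M\left(\frac{a_0}{a}\right)^{2+2\theta}\frac{d\tau}{a}
<\infty\qquad\text{for all }M. \tag{40}
\end{equation}

On an exceptional solution, (26) gives $\delta aD\le|\xi|\le aD$. By (37),
$|\xi|\le MF$ for some $M$, and $a|\xi|F\le C$. The integrand of (40) is then
\[
a_0^{2+2\theta}\,(a|\xi|F)^{-2-2\theta}\,\frac{|\xi|}{a}\ge\delta D,
\]
and the integral diverges by (16). So exceptional data have measure zero in
every level set of $L$. By Fubini's theorem they have measure zero in the space
$(b,\xi)$, and also after the scale $a$ is restored. This closed null set and
its time reverse make up the complement of the regular data. This proves (i)
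and completes the proof of the Theorem.

\medskip

\textbf{Let us turn to the sign of the matter density.} By (10), every regular
solution has $\varepsilon>0$ outside a bounded interval of time. Equations (7)
and (25) give
\begin{equation}
(1+w)\varepsilon=2\theta H^2-2(1+A)\Sigma^2-\tfrac23(1-8\kappa)U. \tag{41}
\end{equation}
For an isotropic solution $U=-3/a^2$, and (7) has the first integral [4,5]
\[
(a')^2+\frac{8\kappa}{1-\theta}=Ca^{2(1-\theta)}.
\]
It has a turning point, where $X=H=0$, so it is regular. By (41), its density
is positive at all times exactly when $8\kappa<1$, that is, when $\beta>1$.

This property is stable. For small $\delta$, the region $H>0$, $W<\delta H^2$
is forward invariant, since there
\[
[\ln(W/H^2)]'=-2H[z-\theta+O(\delta)]<0,
\]
and $\varepsilon>0$ in it by (41). The isotropic solution enters this region in
the future and its time reverse in the past. Nearby solutions do the same, and
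they have $\varepsilon>0$ in between by continuity. Thus, for $\beta>1$, a
nonempty open set of Bianchi IX universes is regular with positive density at
all times.

For strong anisotropy, negative density cannot be avoided by any change of the
law for $\Lambda$. Let $\Lambda(\tau)$ in (5) be arbitrary, and assume
$\varepsilon+p\ge0$. Take initial data with $H_0<0$ and $E_0>0$, which means
that $\Sigma^2$ exceeds half of the spatial scalar curvature. As long as $H<0$,
equations (15) and (25) give
\begin{equation}
(a^2E)'=-4Ha^2\Sigma^2\ge0,\qquad (3H^2-E)'=-3H(\varepsilon+p)\ge0. \tag{42}
\end{equation}
Therefore
\begin{equation}
(a')^2\ge a^2H_0^2+\tfrac13E_0(a_0^2-a^2)\ge a_0^2\min(H_0^2,E_0/3). \tag{43}
\end{equation}
The contraction cannot stop, and the solution ends in a finite time. Every
regular solution with such data must therefore pass through $\varepsilon<0$.
Negative density also occurs in the Bianchi I bounces of Ref.~7; see Ref.~14
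for the general Bianchi I restrictions.

We have shown that prevention of singularity by stretching does not depend on
isotropy, and we have found the exact range (12) in which it works for every
Mixmaster universe. The result concerns homogeneous models with the fluid at
rest, and it makes no claim about inhomogeneous perturbations or local
collapse. As in Ref.~4, the bounce of dust requires $\beta>2/3$, whereas the
decelerating radiation era was obtained there for $\beta<1/2$. Whether variable
coefficients can join the two regimes remains open.

\bigskip

REFERENCES

\bigskip

[1] V. A. Belinskii, I. M. Khalatnikov and E. M. Lifshitz, Adv. Phys.
\textbf{19}, 525 (1970)

[2] C. W. Misner, Phys. Rev. Lett. \textbf{22}, 1071 (1969)

[3] H. Ringstr\"om, Ann. Henri Poincar\'e \textbf{2}, 405 (2001)

[4] E. A. Novikov, arXiv:nlin/0608050

[5] S. G. Chefranov and E. A. Novikov, J. Exp. Theor. Phys. \textbf{111}, 731
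(2010)

[6] M. Bruni, R. Maier and D. Wands, arXiv:2111.01765

[7] M. Bruni, R. Maier and T. Waters, arXiv:2610.20357

[8] S. F. Bramberger and J.-L. Lehners, arXiv:1901.10198

[9] C. Ganguly and M. Bruni, arXiv:1902.06356

[10] S. Saini and P. Singh, arXiv:1712.09474

[11] J. Wainwright and G. F. R. Ellis (Eds.), Dynamical Systems in Cosmology,
Cambridge University Press, 1997

[12] G. F. R. Ellis and M. A. H. MacCallum, Commun. Math. Phys. \textbf{12},
108 (1969)

[13] R. M. Wald, Phys. Rev. D \textbf{28}, 2118 (1983)

[14] A. Zhang and Y. Zhou, arXiv:2608.29556

\end{document}
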